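\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
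\newcommand{\sm}{\mathsf m}
\newcommand{\sg}{\mathsf s}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tu}{\tilde u}
\newcommand{\cBog}{c_{\mathrm B}}
\newcommand{\cHar}{c_{\mathrm H}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\allowdisplaybreaks

\title{Dynamics of two-dimensional Bose gases without stability,\\ up to the critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a norm approximation for the dynamics of $N$ bosons in two dimensions with pair interaction $(N-1)^{-1}R^2w(R\,\cdot)$, valid up to the blow-up time of the limiting nonlinear Schr\"odinger equation. No stability condition is imposed. The result covers $R=N^\beta$ for all $\beta>0$, $R=\ee^{N^\kappa}$ for all $0<\kappa<1$, and the critical case $\kappa=1$ if $\int w>-4\pi$. It also covers the repulsive Gross--Pitaevskii scaling. The squared error is $N^{-1/3}$ up to logarithms, and this exponent is optimal for the class of initial data considered. The effective equations contain a renormalized interaction. Without the renormalization, the optimal exponent is $\min(1/3,1-2\kappa)$, and the approximation fails for $\kappa>1/2$.
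\end{abstract}

\section{Introduction}

A Bose gas prepared in a condensate is expected to remain condensed. The condensate should follow a Hartree or nonlinear Schr\"odinger (NLS) equation, and the remaining particles should follow Bogoliubov's quadratic theory \cite{Bog}. In the mean-field regime, the first statement goes back to \cite{Hepp,GV,Spohn}, and the second was proved as a norm approximation of the $N$-body wave function in \cite{LNS}. For singular repulsive interactions in three dimensions, norm approximations were obtained in \cite{BNNS,COS}. In two dimensions, the defocusing NLS was derived in \cite{KSS}, and in \cite{JLP} for the Gross--Pitaevskii scaling.

Attractive interactions are harder to treat, because the energy need not control the kinetic energy. Consider in two dimensions the pair potential $(N-1)^{-1}R^2w(R\,\cdot)$. Most results assume the stability condition
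\begin{equation}\label{eq:stab}
\int_{\R^2}\max(-w,0)<a_{\mathrm{GN}},
\end{equation}
where $a_{\mathrm{GN}}$ is the Gagliardo--Nirenberg constant. Under \eqref{eq:stab}, the focusing NLS was derived for trapped systems in \cite{CH,JP}, and Nam and Napi\'orkowski \cite{NN} proved a norm approximation for $R=N^\beta$, $\beta<1$. Junge and Visconti \cite{JV} showed that \eqref{eq:stab} implies stability of the second kind in a trap for all $\beta$, and for $R=\ee^{N^\kappa}$ with $\kappa<1$. Using this, Reichmann \cite{Rei} proved the norm approximation for localized data, for all $\beta$ and for $\kappa<1/4$. Without \eqref{eq:stab}, the best result is that of Bo{\ss}mann, Dietze and Nam \cite{BDN}, which holds for $\beta<3/2$ up to the blow-up time of the NLS.

In this paper we remove both \eqref{eq:stab} and the localization hypothesis of \cite{Rei}, and we reach all $\kappa\le1$. The approximation used in \cite{NN,BDN,Rei} cannot hold on this whole range: we show that it converges for $\kappa<1/2$ and fails for $\kappa>1/2$. It becomes correct once the interaction in the effective equations is multiplied by a scattering solution and an explicit phase is added. At $\kappa=1$, this changes the NLS coupling from $a=\int w$ to $a/(1+a/4\pi)$. A related renormalization at exponential scales was recently found for the dynamics of anyons by Lee and Triay \cite{LT}. Our proof also applies to the repulsive Gross--Pitaevskii scaling of \cite{JLP}, where to our knowledge no norm approximation was known.

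\subsection{Setting}

Put $\nu=N-1$. On the space $L^2_{\mathrm s}(\R^{2N})$ of symmetric wave functions we study
\begin{equation}\label{eq:schr}
\ii\partial_t\Psi_N(t)=H_{N,t}\Psi_N(t),\qquad
H_{N,t}=\sum_{j=1}^N\bigl(-\Delta_j+V(t,x_j)\bigr)+\frac1\nu\sum_{i<j}w_N(x_i-x_j).
\end{equation}

\begin{assu}\label{as:w}
The function $w\in L^1(\R^2)\cap L^2(\R^2)$ is real and even, $a:=\int w$, and one of the following holds.
\begin{enumerate}[(a)]
\item $w_N=R^2w(R\,\cdot)$, where $R=R_N\to\infty$ and $\ell:=\log R$ satisfies
\[
\ell/N\to\lambda\in[0,\infty),\qquad 1+a\lambda/4\pi>0 .
\]
We then set $a_\infty=a/(1+a\lambda/4\pi)$.
\item $\nu^{-1}w_N=\ee^{2N}w(\ee^N\cdot)$, where $w\ge0$ has compact support and $a>0$. We then set $a_\infty=4\pi$.
\end{enumerate}
\end{assu}

\begin{assu}\label{as:V}
$V$ is real, smooth in $x$ and $C^1$ in $t$. All its spatial derivatives of order at least two are bounded on $\R\times\R^2$, and $V(t,0)$, $\nabla V(t,0)$ are bounded. There is a function $v\ge1$ on $\R^2$ such that
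\[
C_t^{-1}v-C_t\le V(t,\cdot)\le C_tv,\qquad |\partial_tV(t,\cdot)|\le C_tv,
\]
with $C_t$ locally bounded in $t$.
\end{assu}

\begin{rems}
\begin{enumerate}
\item If $R=N^\beta$, or $R=\ee^{N^\kappa}$ with $\kappa<1$, then $\lambda=0$, and case (a) restricts neither the sign nor the size of $w$. For $\kappa=1$ it requires $a>-4\pi$. At $a=-4\pi$ the effective coupling diverges, and we make no claim at or below this value.
\item Assumption~\ref{as:V} describes the class of potentials in \cite{Rei}, which contains $V\equiv0$. We may and do take $v=V(0,\cdot)+\mathrm{const}$. Then $v\le C\ip x^2$ and, since $v$ is positive with bounded Hessian, $|\nabla v|^2\le Cv$.
\item Evolution equations are understood in the sense of forms. We use the following result from \cite[Appendix~A]{LNS}. Let $A\ge1$ and $0\le B\le A$ commute, and let $H(t)$ be a $C^1$ family of symmetric forms with
\begin{equation}\label{eq:LNS}
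C^{-1}A-CB\le H(t)\le CA,\qquad \pm\partial_tH(t)\le CA,\qquad \pm\ii[H(t),B]\le CA.
\end{equation}
Then $H(t)$ generates a unique norm-preserving evolution on the form domain of $A$, and the expectation of $A$ grows at most by a factor $C'\ee^{C't}$. For fixed $N$ this applies to \eqref{eq:schr}. We denote the propagator by $\cU(t)$ and the form domain by $\cQ$.
\end{enumerate}
\end{rems}

\subsection{Notation}

Constants $C,c>0$ may depend on $w$, $V$, the sequence $R_N$, the initial condensate and the time interval, but not on $N$. We always take $N$ large. We write $X\lesssim Y$ if $X\le C(\log N)^CY$, and $O(N^{-\infty})$ for a quantity smaller than every inverse power of $N$. The smooth function $\chi\colon[0,\infty)\to[0,1]$ equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. We put $\ip\nabla=(1-\Delta)^{1/2}$, and $\Sigma^k$ is the space of functions with $x^\alpha\partial^\beta y\in L^2$ for $|\alpha|+|\beta|\le k$. On two-particle functions, a potential $W$ acts as multiplication by $W(x_1-x_2)$.

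Let $\cF$ be the bosonic Fock space over $\fH=L^2(\R^2)$. We use the standard operators $a_x^*$, $a_x$, $\dG(\cdot)$, $\dG_2(\cdot)$, $\Gamma(\cdot)$ and $\cN$, and we write
\[
\ind^{\le M}=\ind(\cN\le M),\qquad \bP(K)=\frac12\iint K(x,y)a_x^*a_y^*\dd x\dd y .
\]

\section{Main results and proof strategy}

\subsection{Main results}

Let $G_0\ge0$ be the convolution kernel of $(2-2\Delta)^{-1}$ on $\R^2$. By Lemma~\ref{lem:scat} below, the scattering equation
\begin{equation}\label{eq:scat}
f_N+\nu^{-1}G_0*(w_Nf_N)=1
\end{equation}
has a unique bounded solution. In case (a) we also introduce the number
\[
\theta_N=\Bigl(1+\frac{a\ell}{4\pi\nu}\Bigr)^{-1}.
\]
Let $f$ be one of $f_N$, $\theta_N$ and $1$, and put $W=w_Nf$. The condensate is described by the Hartree equation with interaction $W$,
\begin{equation}\label{eq:hartree}
\ii\partial_tu_N=h(t)u_N,\qquad h(t)=-\Delta+V+W*|u_N|^2-\mu_N,\qquad u_N(0)=\varphi_0,
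\end{equation}
where $\mu_N=\frac12\ip{u_N^{\otimes2},Wu_N^{\otimes2}}$. Its limit is the NLS
\begin{equation}\label{eq:nls}
\ii\partial_t\varphi=\Bigl(-\Delta+V+a_\infty|\varphi|^2-\frac{a_\infty}2\norm\varphi_{L^4}^4\Bigr)\varphi,\qquad \varphi(0)=\varphi_0 .
\end{equation}
We denote by $T_*\in(0,\infty]$ the maximal existence time of $\varphi$ in $\Sigma^1$; see \cite{Car}.

Let $q=1-\kb{u_N}{u_N}$, and let $\cF_\perp(t)$ be the Fock space over $q(t)\fH$. The excitation map $U_N(t)$ of \cite{LNSS} is the unitary from $L^2_{\mathrm s}(\R^{2N})$ onto $\ind^{\le N}\cF_\perp(t)$ with
\[
U_N(t)^*(\phi^{(k)})_{k=0}^N=\sum_{k=0}^N\frac{a^*(u_N(t))^{N-k}}{\sqrt{(N-k)!}}\,\phi^{(k)} .
\]
Conjugation by $U_N$ turns $a^*(u_N)a(u_N)$ into $N-\cN$ and $a^*(y)a(u_N)$ into $a^*(y)\sqrt{N-\cN}$, and it leaves $a^*(y)a(y')$ unchanged, for $y,y'\perp u_N$. The excitations are described by the Bogoliubov equation
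\begin{equation}\label{eq:bog}
\ii\partial_t\Phi=\bH(t)\Phi,\qquad \bH=\dG(h+K_1)+\bP(K_2)+\bP(K_2)^*,\qquad \Phi(0)=\Phi_0\in\cF_\perp(0).
\end{equation}
Here $K_1=q\tilde K_1q$ and $K_2=(q\otimes q)\tilde K_2$, with
\[
\tilde K_1(x,y)=u_N(x)W(x-y)\overline{u_N(y)},\qquad \tilde K_2(x,y)=u_N(x)W(x-y)u_N(y).
\]
The solution satisfies $\Phi(t)\in\cF_\perp(t)$ \cite{LNS}. Our approximate wave function is
\[
\Psi_N^f(t)=\ee^{-\ii\sigma_N(t)}U_N(t)^*\ind^{\le N}\Phi(t),\qquad
\sigma_N(t)=\frac\nu2\int_0^t\ip{u_N^{\otimes2},W(1-f)u_N^{\otimes2}}\dd t' .
\]
The size of the data is measured by $\norm{\Phi_0}_+^2=\ip{\Phi_0,(1+\dG(1-\Delta+v))\Phi_0}$.

\begin{thm}[Norm approximation]\label{thm:main}
Let Assumptions~\ref{as:w} and \ref{as:V} hold, let $\varphi_0\in\Sigma^4$ be normalized, and let $T<T_*$. Let $\Psi_N$ solve \eqref{eq:schr} with $\Psi_N(0)=U_N(0)^*\ind^{\le N}\Phi_0$. The following bounds hold for large $N$, uniformly in $t\in[0,T]$ and $\Phi_0\in\cF_\perp(0)$.
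\begin{enumerate}[(i)]
\item For $f=f_N$,
\begin{equation}\label{eq:main}
\norm{\Psi_N(t)-\Psi_N^f(t)}^2\lesssim N^{-1/3}\norm{\Phi_0}_+^2 .
\end{equation}
\item In case (a), if $\int|w(x)|\log^2(2+|x|)\dd x<\infty$, then \eqref{eq:main} also holds for $f=\theta_N$.
\item In case (a), if $\ell\le\sqrt N$, then for $f=1$
\[
\norm{\Psi_N(t)-\Psi_N^1(t)}^2\lesssim\bigl(N^{-1/3}+\ell^2/N\bigr)\norm{\Phi_0}_+^2 .
\]
\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item For $f=1$ the phase vanishes, and $\Psi_N^1$ is the approximation used in \cite{NN,BDN,Rei}. Part (iii) gives the rate $N^{-\alpha}$ for all $\alpha<1/3$ if $R=N^\beta$, and for all $\alpha<\min(1/3,1-2\kappa)$ if $R=\ee^{N^\kappa}$, $\kappa<1/2$. In the latter scaling, \cite[Theorem~1]{Rei} requires $\kappa<1/4$ and $\alpha<\min(1/2-2\kappa,1/3-7\kappa/6)$. Under the assumptions made there, $T_*=\infty$ by \cite[Lemma~3]{Rei}, so part (iii) contains that theorem.
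\item If $V\equiv0$, we can take $v\equiv1$. Spatial weights then play no role in the proof, and $\varphi_0\in H^4(\R^2)$ suffices, as in \cite{BDN}.
\item In part (ii), the only changes to the usual approximation are the replacement of $w_N$ by $\theta_Nw_N$ and the phase $\sigma_N(t)=\frac{a\ell\theta_N}{4\pi}\int_0^t\mu_N$.
\end{enumerate}
\end{rems}

\begin{cor}[Evolution of the condensate]\label{cor:bec}
Under the assumptions of Theorem~\ref{thm:main}(i), let $\norm{\Phi_0}=1$ and $\norm{\Phi_0}_+\le C$. Then, for every $t<T_*$, the one-particle density matrix $\operatorname{Tr}_{2,\dots,N}\kb{\Psi_N(t)}{\Psi_N(t)}$ converges to $\kb{\varphi(t)}{\varphi(t)}$ in trace norm.
\end{cor}

Neither of the exponents $1/3$ and $1-2\kappa$ can be improved.

\begin{thm}[Optimality]\label{thm:opt}
Let Assumptions~\ref{as:w} and \ref{as:V} hold with $a_\infty\ne0$, and let $\varphi_0\in\Sigma^4$ be normalized. For every sufficiently small $t>0$ there is $c>0$ such that the following holds for large $N$.
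\begin{enumerate}[(i)]
\item Let $V\equiv0$, and let $\varphi_0$ be real with $\int\varphi_0(\partial_1\varphi_0)^3\neq0$. Let $f$ be as in Theorem~\ref{thm:main}, with $\ell\le N^{1/3}$ in part (iii). Then
\[
\sup_{\norm{\Phi_0}_+\le1}\norm{\Psi_N(t)-\Psi_N^f(t)}^2\ge cN^{-1/3}.
\]
\item Let $w$ be as in Theorem~\ref{thm:main}(ii), let $R=\ee^{N^\kappa}$ with $1/3<\kappa<1$, and let $\Psi_N(0)=\varphi_0^{\otimes N}$. Then
\[
\inf_{\vartheta\in\R}\norm{\Psi_N(t)-\ee^{\ii\vartheta}\Psi^1_N(t)}^2\ge c\min\bigl(1,N^{2\kappa-1}/\log N\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Roadmap of the proof}

As in \cite{BDN}, we do not estimate the energy of $\Psi_N(t)$. We use instead that collapse requires a macroscopic number of particles in a small disc. In Section~\ref{sec:int} we show that $H_{N,t}$ is stable on configurations without such clusters. The proof uses the vector field method for many-particle Hardy inequalities \cite{HHLT}. Three-body terms of the kind that arise there also occur for anyons \cite{LR,LT}.

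It follows that the average of \emph{any} solution of \eqref{eq:schr} over a short time interval has controlled kinetic energy away from clusters. By duality, it then suffices to construct an approximate solution that vanishes on clusters and has a small residual in a negative Sobolev norm. This is Lemma~\ref{lem:comp}.

The approximate solution is built in three steps, after the uniform Hartree bounds of Section~\ref{sec:hartree}. In Section~\ref{sec:bog} we replace $\Phi$ by a Bogoliubov evolution with a polynomial momentum cutoff, whose energy is only $O(\log N)$. In Section~\ref{sec:app} we eliminate the higher momenta from the two-body problem by a Schur complement, an idea taken from \cite{Brooks,BBCO}. The resulting generator is coercive on states with few excitations, as in \cite{NN}. Applying its heat semigroup to the cutoff Bogoliubov evolution gives an approximate solution with a small residual in $L^2$. An argument of Combes--Thomas type \cite{CT} shows that this state has exponentially decaying excitation numbers; see \cite{MP} for such bounds for eigenstates. In Section~\ref{sec:full} we restore the high-momentum correlations and cut off the clusters. The main results follow in Section~\ref{sec:con}.

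\section{Interaction and scattering equation}\label{sec:int}

Let $a_-=\max(-a,0)$. In case (a) we have $a_-\lambda<4\pi$. For $0\le\phi\in H^1(\R^2)$, let $\sm_z(\phi)$ be the mean of $\phi^2$ over the circle $|x-z|=1/R$, and put $\sm(\phi)=\sup_z\sm_z(\phi)$.

\begin{lem}\label{lem:one}
Assume case (a), and let $0\le\phi\in H^1(\R^2)$.
\begin{enumerate}[(i)]
\item For $y\in L^1\cap L^2$, we have $\int R^2|y(Rx)|\phi(x)^2\dd x\le2\norm y_{L^1}\sm(\phi)+C\norm y_{L^2}\norm{\nabla\phi}^2$.
\item For every $\gamma\in(0,1)$ there is $C_\gamma$ such that
\[
\int w_N\phi^2\ge-(a_-+\gamma)\sm(\phi)-\gamma\norm{\nabla\phi}^2-C_\gamma\int_{|x|\le C_\gamma/R}|\nabla\phi|^2 .
\]
\item As forms, $|w_N|\le C(1+\ell)(1-\Delta)$ and $\nu^{-1}w_N\ge-(1-c)(2-2\Delta)$.
\end{enumerate}
\end{lem}

The first bound in (iii) was obtained in \cite[Lemma~8]{Rei} from the Moser--Trudinger inequality.

\begin{proof}
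By scaling, we may take $R=1$ in (i) and (ii). For $s\ge1$, the Poincar\'e, Sobolev and trace inequalities give
\[
\norm{\phi-\sm_z^{1/2}}_{L^4(B(z,s))}\le C_s\norm{\nabla\phi}_{L^2(B(z,s))}.
\]
We obtain (i) by using $\phi^2\le2\sm_z+2(\phi-\sm_z^{1/2})^2$ on the unit square centered at $z\in\mathbb Z^2$ and summing over $z$. For (ii), choose $s$ so that $w\ind(|x|>s)$ is small in $L^1\cap L^2$, and apply (i) to this part. On $B(0,s)$, use
\[
|\phi^2-\sm_0|\le\gamma'\sm_0+(1+1/\gamma')(\phi-\sm_0^{1/2})^2
\]
with $\gamma'$ small.

For (iii), let $D\ge1$ and $2/R<r_0\le1$, and define
\[
F(x)=\chi(|x|/r_0)\,\ind(|x|>1/R)\,\frac{x}{|x|^2(D-\log|x|)} .
\]
Without the two cutoffs, this field solves $\operatorname{div}F=|F|^2$ for $0<|x|\le 1$. If $\varsigma$ denotes the uniform probability measure on the circle $|x|=1/R$, we therefore have
\begin{equation}\label{eq:ric}
\operatorname{div}F-|F|^2\ge\frac{2\pi}{D+\ell}\,\varsigma-\frac C{Dr_0^2},\qquad |F(x)|\le\frac{\ind(|x|\le r_0)}{D|x|}.
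\end{equation}
Expanding $\norm{(\nabla+F(\cdot-z))\phi}^2\ge0$ with $r_0=1$ gives
\[
\sm(\phi)\le\frac{D+\ell}{2\pi}\bigl(\norm{\nabla\phi}^2+CD^{-1}\norm\phi^2\bigr).
\]
The first bound in (iii) follows from (i) with $D=1$. The second follows from (ii) with $D=\gamma N$ and $\gamma$ small, since $a_-\lambda<4\pi$.
\end{proof}

For $N$-body functions we use the norm
\[
\norm\Xi_*^2=N\norm\Xi^2+\norm{\nabla\Xi}^2+\frac1\nu\sum_{i<j}\ip{\Xi,|w_N(x_i-x_j)|\Xi}.
\]

\begin{lem}[Stability away from clusters]\label{lem:local}
There are $\varepsilon,c>0$ such that the following holds for every $r_0\in(0,1]$ and large $N$. Suppose that $\Xi\in H^1(\R^{2N})$ is supported on configurations with at most $\varepsilon N$ points in every disc of radius $4r_0$. Then
\[
\norm{\nabla\Xi}^2+\frac1\nu\sum_{i<j}\ip{\Xi,w_N(x_i-x_j)\Xi}\ge c\norm\Xi_*^2-C_{r_0}N\norm\Xi^2 .
\]
\end{lem}

\begin{proof}
Case (b) is trivial, since $w_N\ge0$. In case (a), define $\phi\ge0$ by
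\[
\phi(y)^2=\sum_{i\ne j}\int\delta(x_i-x_j-y)|\Xi|^2 .
\]
The interaction energy equals $(2\nu)^{-1}\int w_N\phi^2$. By the Cauchy--Schwarz inequality,
\[
|\nabla\phi(y)|^2\le\sum_{i\ne j}\int\delta(x_i-x_j-y)|\nabla_i\Xi|^2 .
\]
Together with the support condition, this gives
\begin{equation}\label{eq:pairkin}
\norm{\nabla\phi}^2\le\nu\norm{\nabla\Xi}^2,\qquad \int_{|y|\le r_0}|\nabla\phi|^2\le\varepsilon N\norm{\nabla\Xi}^2 .
\end{equation}
Fix $z\in\R^2$, take $F$ as in \eqref{eq:ric} with $D=\gamma N$, and put $F_{ij}=F(x_i-x_j-z)$. Expanding $\sum_i\norm{(\nabla_i+\sum_{j\ne i}F_{ij})\Xi}^2\ge0$, we find
\[
\frac{2\pi\,\sm_z(\phi)}{\gamma N+\ell}\le\norm{\nabla\Xi}^2+\frac{CN}{\gamma r_0^2}\norm\Xi^2+\sum_{i,j,k\text{ distinct}}\int|F_{ij}||F_{ik}||\Xi|^2 .
\]
For fixed $x_i$ and $y=x_i-z$, the inequality $|x|^{-1}\le C\sqrt{-\Delta}$ on $\R^2$ implies
\[
|x_j-y|^{-1}|x_k-y|^{-1}\le C\sqrt{-\Delta_j}\sqrt{-\Delta_k}\le C(-\Delta_j-\Delta_k).
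\]
We apply this to $\chi(|x_j-y|/2r_0)\chi(|x_k-y|/2r_0)\Xi$ and obtain
\[
\int|F_{ij}||F_{ik}||\Xi|^2\le\frac C{\gamma^2N^2}\int_{x_j,x_k\in B(x_i-z,2r_0)}\bigl(|\nabla_j\Xi|^2+|\nabla_k\Xi|^2+r_0^{-2}|\Xi|^2\bigr).
\]
For a given configuration and a given $j$, at most $(\varepsilon N)^2$ pairs $(i,k)$ contribute. Hence
\[
\sm(\phi)\le\frac{\gamma N+\ell}{2\pi}\Bigl((1+C\varepsilon^2\gamma^{-2})\norm{\nabla\Xi}^2+C_{\gamma,r_0}N\norm\Xi^2\Bigr).
\]
By Lemma~\ref{lem:one}(ii) and \eqref{eq:pairkin}, the interaction energy is at least
\[
-\Bigl(\frac{(a_-+\gamma)(\gamma N+\ell)}{4\pi\nu}(1+C\varepsilon^2\gamma^{-2})+\gamma+C_\gamma\varepsilon\Bigr)\norm{\nabla\Xi}^2-C_{\gamma,r_0}N\norm\Xi^2 .
\]
The bracket is at most $1-c$ if we choose first $\gamma$ and then $\varepsilon$ small. Finally, Lemma~\ref{lem:one}(i) gives $\norm\Xi_*^2\le C\norm{\nabla\Xi}^2+C_{r_0}N\norm\Xi^2$.
\end{proof}

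Write $w_N=\sg\omega^2$ with $\omega\ge0$ and $\sg=\pm1$, where $\sg=1$ on $\{w_N=0\}$. If $Y$ is bounded and $1+Y\sg Y^*\ge c$, then multiplying out shows that
\begin{equation}\label{eq:wood}
(\sg+Y^*Y)^{-1}=\sg-\sg Y^*(1+Y\sg Y^*)^{-1}Y\sg .
\end{equation}
We put $\delta=(\log N)/N$ in parts (i) and (ii) of Theorem~\ref{thm:main}, and $\delta=(\ell+\log N)/N$ in part (iii). In all cases $\delta\le2N^{-1/2}$.

\begin{lem}[Scattering solution]\label{lem:scat}
Equation \eqref{eq:scat} has a unique bounded solution. It is real and even, and $\norm{f_N}_{L^\infty}\le C$. For each choice of $f$ in Theorem~\ref{thm:main},
\begin{equation}\label{eq:defect}
\norm{\omega(1-f-\nu^{-1}G_0*W)}\le C\delta,
\end{equation}
and $W\in L^2$ satisfies
\begin{equation}\label{eq:W}
\norm W_{L^1}\le C,\qquad |W|\le CN(1-\Delta),\qquad \int W\to a_\infty,\qquad \int_{|x|>r}|W|\to0\quad(r>0).
\end{equation}
\end{lem}

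\begin{proof}
Let $Y=\nu^{-1/2}(2-2\Delta)^{-1/2}\omega$. In terms of $y=\sg\omega f_N$, equation \eqref{eq:scat} reads $(\sg+Y^*Y)y=\omega$, and $f_N=1-\nu^{-1}G_0*(\omega y)$. Recall that $G_0(x)=\frac1{4\pi}\log_+(1/|x|)+O(1)$, so that
\begin{equation}\label{eq:G0}
|G_0(x/R)-\ell/4\pi|\le C+\log_+(1/|x|)+\min(\ell,\log_+|x|).
\end{equation}

\emph{Case (a).} By Lemma~\ref{lem:one}(iii) and \eqref{eq:wood}, the inverse of $\sg+Y^*Y$ is bounded uniformly in $N$. Hence there is a unique solution $y$, it is real and even, and $\norm y\le C$. By \eqref{eq:G0} we have $G_0^2*|w_N|\le C(1+\ell)^2$, so the Cauchy--Schwarz inequality gives $|f_N|\le C$. Next,
\[
1-\theta_N-\nu^{-1}\theta_NG_0*w_N=\nu^{-1}\theta_N\bigl(a\ell/4\pi-G_0*w_N\bigr).
\]
Evaluate the right side at $x/R$ and use \eqref{eq:G0}. It is uniformly bounded and tends to zero for each $x$, by dominated convergence. Under the moment condition in Theorem~\ref{thm:main}(ii), it is bounded by $CN^{-1}\log(2+|x|)$. Thus the left side of \eqref{eq:defect} with $f=\theta_N$ is $o(1)$ in general, and $O(1/N)$ under the moment condition.

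Applying $(\sg+Y^*Y)^{-1}$ gives $\norm{y-\theta_N\sg\omega}\to0$, and hence $\int w_Nf_N\to a_\infty$. For $f=1$, \eqref{eq:defect} follows from $|G_0*w_N|\le C(1+\ell)$. The remaining claims follow from $|W|\le C|w_N|$.

\emph{Case (b).} Here $\sg=1$, so there is a unique solution. It satisfies $(2-2\Delta+\nu^{-1}w_N)f_N=2$, and the maximum principle gives $0\le f_N\le1$. Therefore $W\ge0$ and $G_0*W\le\nu$. Schur's test for $W^{1/2}(2-2\Delta)^{-1}W^{1/2}$, with test function $W^{1/2}$, yields $W\le2\nu(1-\Delta)$. Finally, we integrate \eqref{eq:scat} against $\nu^{-1}w_N$ and use \eqref{eq:G0} with $\ell=N$:
\[
a=\nu^{-1}\Bigl(\frac{aN}{4\pi}+O(1)\Bigr)\int W .
\]
Hence $\int W\to4\pi$.
\end{proof}

\section{Nonlinear Schr\"odinger and Hartree equations}\label{sec:hartree}

In this section and the next, we only use that $W\in L^2$ is real, even and satisfies \eqref{eq:W}. We abbreviate $u=u_N$ and $\mu=\mu_N$. All estimates are uniform on a fixed interval $[0,T']$ with $T<T'<T_*$. For $V\equiv0$ and polynomial scaling, the following lemma corresponds to \cite[Lemma~10]{BDN}.

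\begin{lem}\label{lem:hartree}
We have $\norm u_{\Sigma^4}+\norm{\partial_tu}_{\Sigma^2}\le C$ and $\sup_t\norm{u-\varphi}\to0$.
\end{lem}

\begin{proof}
We remove the scalar terms from \eqref{eq:hartree} and \eqref{eq:nls} by a change of phase. For fixed $N$, the Hartree equation is mass-subcritical and has a global solution. Let $I\subset[0,T']$ be an interval with left endpoint $t_0$, and let $S(I)=L^\infty_tL^2_x\cap L^4_{t,x}$. The Strichartz estimates for potentials of at most quadratic growth \cite{Fuj,Car} state that solutions of $\ii\partial_ty=(-\Delta+V)y+F_1+F_2$ satisfy
\[
\norm y_{S(I)}\le C\bigl(\norm{y(t_0)}+\norm{F_1}_{L^1_tL^2_x}+\norm{F_2}_{L^{4/3}_{t,x}}\bigr).
\]
By Young's inequality,
\begin{equation}\label{eq:tri}
\norm{(W*(y_1\overline{y_2}))y_3}_{L^{4/3}_{t,x}}\le C\prod_{j=1}^3\norm{y_j}_{L^4_{t,x}} .
\end{equation}
By \eqref{eq:W}, $(W*|\varphi|^2-a_\infty|\varphi|^2)\varphi\to0$ in $L^{4/3}_{t,x}$. Divide $[0,T']$ into finitely many intervals on which $\norm\varphi_{L^4_{t,x}}$ is small. On each of them, $y=u-\varphi$ satisfies
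\[
\norm y_{S(I)}\le C\norm{y(t_0)}+o(1)+\tfrac12\norm y_{S(I)}+C\norm y_{S(I)}^3 .
\]
A continuity argument, applied to the intervals in turn, gives $\norm{u-\varphi}_{S([0,T'])}\to0$.

We now bound $x^\alpha\partial^\beta u$ in $S$ by induction on $k=|\alpha|+|\beta|\le4$. The commutator of $x^\alpha\partial^\beta$ with $-\Delta+V$ is a sum of monomials of order at most $k$ with bounded coefficients. We put these terms into $F_1$. In the nonlinearity, we place the weight on the factor outside the convolution and use Leibniz's rule. In each resulting term, either all three factors have order less than $k$, or two factors have order zero. By \eqref{eq:tri}, terms of the first kind are bounded by the induction hypothesis. Terms of the second kind, as well as $F_1$, are absorbed on short intervals on which $\norm u_{L^4_{t,x}}$ is small. The number of such intervals is independent of $N$. This bounds $u$ in $\Sigma^4$, and the equation then bounds $\partial_tu$ in $\Sigma^2$.
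\end{proof}

\section{Bogoliubov equation}\label{sec:bog}

By linearity we assume from now on that $\norm{\Phi_0}_+\le1$. We use the parameters
\[
E=N^{1/3},\qquad M=\lceil E\log^2N\rceil,\qquad L=N^b,\qquad \Lambda=L^2 .
\]
We write $N^{O(1)}$ for a bound $CN^p$ with $p$ independent of $b$, and we call a quantity \emph{negligible} if it is bounded by $N^{O(1)}L^{-1/2}$. Only finitely many such estimates occur. We fix $b\ge2$ so large that all of them are $O(N^{-10})$.

Let $P=\ind(-\Delta\le\Lambda^2)$, $P_2=P\otimes P$ and $Q_2=1-P_2$, and put
\[
\sK=-\Delta_1-\Delta_2,\qquad G=Q_2\sK^{-1}.
\]
Let $V_L$ equal $V$ on $\{v\le L\}$ and $L$ elsewhere, and let $v_L=\min(v,L)$. Then $V_L$ and $v_L$ satisfy the inequalities in Assumption~\ref{as:V}. Replacing $V$ by $V_L$, while keeping $u$ unchanged, defines $h_L$ and $\bH_L$. We also put $\norm y_L^2=\ip{y,(1-\Delta+v_L)y}$.

\paragraph{The cutoff condensate.}
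Let $\tu=Pu/\norm{Pu}$ and $\tilde q=P-\kb\tu\tu$. By Lemma~\ref{lem:hartree}, $\tu$ and $\partial_t\tu$ are bounded in $H^2$ and in $\norm\cdot_L$, and
\begin{equation}\label{eq:tu}
\norm{\tu-u}_{H^2}+\norm{\partial_t(\tu-u)}_{H^1}\le C\Lambda^{-1},\qquad \norm{\ii\partial_t\tu-Ph_L\tu}\le CL^{-1}.
\end{equation}
For the last bound we used $\norm{(V-V_L)u}\le CL^{-1}\norm{v^2u}$. The self-adjoint operator
\[
g=\kb{\ii\partial_t\tu}\tu+\kb\tu{\ii\partial_t\tu}-\ip{\tu,\ii\partial_t\tu}\kb\tu\tu
\]
satisfies $g\tu=\ii\partial_t\tu$, $\tilde qg\tilde q=0$ and $\norm{gy}_L\le C\norm y$. Let $\fH_0=\tilde q(0)\fH$, and let $\iota(t)$ solve $\ii\partial_t\iota=g\iota$, where $\iota(0)$ is the inclusion of $\fH_0$ in $\fH$. Then $\iota(t)$ is unitary from $\fH_0$ onto $\tilde q(t)\fH$, and
\begin{equation}\label{eq:iota}
C^{-1}\norm y_L\le\norm{\iota y}_L\le C\norm y_L,\qquad \norm{(\partial_t\iota)y}_L\le C\norm y .
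\end{equation}

We work on the fixed space $\cF_0=\ind^{\le N}\cF(\fH_0)$. Operators on $\cF_0$ are understood to be compressed to $\cN\le N$, and their kernels to be pulled back by $\iota(t)$. For example, $\bP(K)$ stands for $\ind^{\le N}\bP((\iota^*\otimes\iota^*)K)$. The only exception is the time-independent compression $h_0$ of $1-\Delta+v_L$ to $\fH_0$, with which we define
\[
\cK=\dG(h_0)+\log N .
\]
Let $\Phi^\flat(t)\in\cF_0$ solve
\[
\ii\partial_t\Phi^\flat=\bH^\flat\Phi^\flat,\qquad \bH^\flat=\dG(h_L+\tilde K_1)+\bP(\tilde K_2)+\bP(\tilde K_2)^*,\qquad \Phi^\flat(0)=\ind^{\le N}\Gamma(\tilde q(0))\Phi_0 .
\]
The operators $\cK$ and $\bH^\flat$ are bounded by a power of $N$. Finally, put $\cBog(t)=-\frac12\ip{K_2,GK_2}$.

\begin{lem}[Bogoliubov dynamics]\label{lem:bog}
\leavevmode
\begin{enumerate}[(i)]
\item Equation \eqref{eq:bog} has a unique solution, and $\norm{\Phi(t)}_+^2\le CN$.
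\item For a sufficiently large constant $C_1$, the operator $A_0=\bH^\flat+C_1(\cN+\log N)$ satisfies $C^{-1}\cK\le A_0\le C\cK$ and $\pm\partial_tA_0\le C\cK$. Moreover, $\ip{\Phi^\flat,\cK\Phi^\flat}\le C\log N$.
\item We have
\[
\norm{\Phi(t)-\ee^{-\ii\int_0^t\cBog}\,\Gamma(\iota(t))\Phi^\flat(t)}^2\le CN^{-1/2}\log N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\ge1$ be a one-body operator and $K$ a symmetric kernel. We move $X^{1/2}a_x$ to the left and normal order the remaining factor. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:pair}
|\ip{\Xi,\bP(K)\Xi'}|\le\norm{\dG(X)^{1/2}\Xi}\bigl(\norm{X_1^{-1/2}K}_{L^2}\norm{\Xi'}+\norm{X^{-1/2}K}_{\mathrm{op}}\norm{\cN^{1/2}\Xi'}\bigr).
\end{equation}
The bound $\norm{Py}_{L^\infty}\le C\sqrt{\log N}\norm{\ip\nabla y}$ holds also for Hilbert space valued $y$. It implies, for every $W'\in L^1$,
\begin{equation}\label{eq:trace}
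\norm{|W'|^{1/2}(P\otimes1)F}\le C\bigl(\norm{W'}_{L^1}\log N\bigr)^{1/2}\norm{\ip{\nabla_1}F}.
\end{equation}
Let $K=W\,y\otimes y'$. Since $\norm{|W|^{1/2}y\otimes y'}\le C\norm y_{L^4}\norm{y'}_{L^4}$, we obtain from \eqref{eq:W} and \eqref{eq:trace}
\begin{equation}\label{eq:Kb}
\frac{\norm{\ip{\nabla_1}^{-1}K}}{\sqrt N}+\frac{\norm{\ip{\nabla_1}^{-1}P_2K}}{\sqrt{\log N}}\le C\norm y_{L^4}\norm{y'}_{L^4},\qquad
\norm K_{\mathrm{op}}\le C\norm y_{L^\infty}\norm{y'}_{L^\infty}.
\end{equation}
The difference $K_2-\tilde K_2$ is a sum of tensor products of $u$ and $(W*|u|^2)u$ with bounded coefficients. It is bounded in $L^2$, together with its time derivative.

\paragraph{Proof of (i) and (ii).}
By these estimates and Lemma~\ref{lem:hartree}, $\bH$ satisfies \eqref{eq:LNS} with $A=\dG(1-\Delta+v)+N$ and $B=\cN+N$. This gives (i). Using also \eqref{eq:iota}, we see that $\bH^\flat$ satisfies \eqref{eq:LNS} with $A=\cK$ and $B=\cN+\log N$. Since $\norm{v_L^{1/2}(1-P)y}\le L^{1/2}\Lambda^{-1}\norm{\nabla y}$, the initial expectation of $\cK$ is at most $C\log N$. This gives (ii).

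\paragraph{Proof of (iii).}
Put $\widehat\Phi=\Gamma(\iota)\Phi^\flat$ and $\norm\Xi_{\pm1}=\norm{(1+\dG(1-\Delta))^{\pm1/2}\Xi}$. We modify $\widehat\Phi$ in three steps, to obtain an approximate solution of \eqref{eq:bog}.

\emph{Step 1: Particle number.} Let $\Xi_1=\chi(2\cN/N)\widehat\Phi$. By (ii), we have $\norm{\Xi_1}_1^2\le C\log N$ and $\norm{\Xi_1-\widehat\Phi}^2\le CN^{-1}\log N$. The generator of $\widehat\Phi$ has one-body part $g+\tilde q(h_L+\tilde K_1)\tilde q$ and pair kernel $(\tilde q\otimes\tilde q)\tilde K_2$. By \eqref{eq:tu}, these differ negligibly from $P(h_L+K_1)P$ in operator norm and from $P_2K_2$ in $L^2$. For the latter, note that $\tilde q-Pq$ has rank at most two and $\norm{\tilde K_2}_{\mathrm{op}}\le C$.

The operator $z=h_L+K_1+\Delta$ has norm at most $CL$, so $\dG((1-P)z)\Xi_1$ is negligible in $\norm\cdot_{-1}$. By \eqref{eq:pair} and \eqref{eq:Kb}, the commutator of the pair terms with $\chi(2\cN/N)$ contributes $O(N^{-1}\log N)$ in this norm. Therefore
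\begin{equation}\label{eq:step1}
\norm{(\ii\partial_t-\bH_L)\Xi_1+\bP(Q_2K_2)\Xi_1}_{-1}\le CN^{-1}\log N .
\end{equation}

\emph{Step 2: High momenta.} Let $K_>=-GK_2$. A similar kernel is used in \cite[Lemma~5]{Rei} to bound the particle number. By \eqref{eq:Kb},
\[
\norm{K_>}+\norm{\partial_tK_>}\le C\sqrt N\Lambda^{-1},\qquad \norm{\ip{\nabla_1}K_>}\le C\sqrt N .
\]
On $\{\cN\le N\}$, the operator $\bP(K_>)$ has norm at most $CN\norm{K_>}$, both with respect to $\norm\cdot$ and with respect to $\norm\cdot_{-1}$. The second statement is the dual of the corresponding bound for $\bP(K_>)^*$ in $\norm\cdot_1$. The commutation relations give
\[
[\dG(-\Delta),\bP(K_>)]=-\bP(Q_2K_2),\qquad [\bP(K_2)^*,\bP(K_>)]=\cBog+\dG(K_>\overline{K_2}),
\]
where $K_>\overline{K_2}$ is the operator product. Consequently,
\begin{align*}
(\ii\partial_t&+\cBog-\bH_L)\bP(K_>)\Xi_1=\bP(Q_2K_2)\Xi_1-\cBog\Xi_1+\ii\bP(\partial_tK_>)\Xi_1-\dG(K_>\overline{K_2})\Xi_1\\
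&+\bP(K_>)\bigl(\ii\partial_t+\cBog-\dG(-\Delta)-\bP(K_2)^*\bigr)\Xi_1-\bigl(\dG(z)+\bP(K_2)\bigr)\bP(K_>)\Xi_1 .
\end{align*}
We have $\norm{\partial_t\Xi_1}_{-1}\le N^{O(1)}L$ and $|\cBog|\le CN$. By \eqref{eq:pair} and \eqref{eq:Kb}, all terms on the right except the first two are thus bounded by $N^{O(1)}L\Lambda^{-1}$ in $\norm\cdot_{-1}$. Together with \eqref{eq:step1}, this shows that $\Xi_2=\ee^{-\ii\int_0^t\cBog}(1+\bP(K_>))\Xi_1$ satisfies
\[
\norm{(\ii\partial_t-\bH_L)\Xi_2}_{-1}\le CN^{-1}\log N,\qquad \norm{\Xi_2}_1\le N^{O(1)} .
\]

\emph{Step 3: The external potential.} Let $\zeta=\chi(v/L)$ and $\Xi_3=\Gamma(\zeta)\Xi_2$. Then $\bH\Xi_3=\bH_L\Xi_3$, and $\Gamma(\zeta)$ is bounded with respect to $\norm\cdot_{\pm1}$. We have
\[
|\nabla\zeta|^2+|\Delta\zeta|\le CL^{-1},\qquad \norm{(1-\zeta)u}_{L^2\cap L^\infty}\le CL^{-1}.
\]
By \eqref{eq:Kb}, the quantities $\norm{[K_1,\zeta]}$ and $\norm{\ip{\nabla_1}^{-1}(1-\zeta\otimes\zeta)K_2}$ are negligible. Since
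\[
[\bP(K_2),\Gamma(\zeta)]=\bP\bigl((1-\zeta\otimes\zeta)K_2\bigr)\Gamma(\zeta),
\]
it follows that $[\bH_L,\Gamma(\zeta)]\Xi_2$ is negligible in $\norm\cdot_{-1}$. With (i), we conclude that
\[
|\partial_t\ip{\Phi,\Xi_3}|\le\norm\Phi_1\norm{(\ii\partial_t-\bH)\Xi_3}_{-1}\le CN^{-1/2}\log N .
\]
Finally, $1-\Gamma(\zeta)\le CL^{-1}\dG(v_L)$ and (ii) give $\norm{\Xi_3-\ee^{-\ii\int_0^t\cBog}\widehat\Phi}^2\le CN^{-1}\log N$. Also $\norm{\widehat\Phi(0)-\Phi_0}^2\le CN^{-1}$. As $\norm\Phi$ and $\norm{\widehat\Phi}$ are conserved, (iii) follows by expanding the square.
\end{proof}

\section{Bogoliubov's approximation}\label{sec:app}

For a two-particle function $F$, we define
\[
\norm F_\sharp^2=\int\Bigl(\int|\widehat F(\mathbf k/2+p,\mathbf k/2-p)|\dd p\Bigr)^2\dd\mathbf k .
\]
If $F=P_2F$, the Cauchy--Schwarz and Young inequalities give
\begin{equation}\label{eq:sharp}
\norm F_\sharp\le C\min\bigl(\Lambda\norm F,\sqrt{\log N}\norm{\ip{\nabla_j}F}\bigr),\qquad \norm{y\otimes y'}_\sharp\le C\norm y_{H^2}\norm{y'} .
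\end{equation}
We put $\sS=W(1-f)-\nu^{-1}WGW$.

\begin{lem}[Two-body problem]\label{lem:two}
There are operators $\sT=\sT^*=P_2\sT P_2$ and $\eta=Q_2\eta P_2$, commuting with the exchange of the particles, such that $\eta$ maps $L^2$ boundedly into $H^1$ and
\begin{equation}\label{eq:schur}
(\sK+\nu^{-1}w_N)\eta+\nu^{-1}w_NP_2=\nu^{-1}\sT .
\end{equation}
For $F,F'$ in the range of $P_2$,
\begin{equation}\label{eq:T}
|\ip{F,\sT F'}|+\delta^{-1}|\ip{F,\sS F'}|+\delta^{-2}|\ip{F,(\sT-W-\sS)F'}|\le C\norm F_\sharp\norm{F'}_\sharp .
\end{equation}
Moreover, for $j=1,2$,
\begin{equation}\label{eq:eta}
\norm\eta\le C/N,\qquad \norm{\eta\ip{\nabla_j}^{-1}}+\norm{\ip{\nabla_j}^{-1}\eta}\le C/\Lambda .
\end{equation}
\end{lem}

\begin{proof}
Let $Y=\nu^{-1/2}G^{1/2}\omega$ and $J=(\sg+Y^*Y)^{-1}$. In case (a) we have $\norm J\le C$, by Lemma~\ref{lem:one}(iii), the bound $G\le\Lambda^{-2}$ and \eqref{eq:wood}. In case (b) we have $\norm J\le1$. Define
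\[
\eta=-\nu^{-1}G\omega J\omega P_2,\qquad \sT=P_2\omega J\omega P_2 .
\]
Then $w_N(P_2+\eta)=\omega J\omega P_2$, which gives \eqref{eq:schur}.

All these operators commute with the total momentum $\mathbf k$. We fix $|\mathbf k|\le2\Lambda$ and work in the relative coordinate. There, $P_2$ projects onto a subset of the momenta $|p|\le\Lambda$, and $G$ is convolution with a kernel $G_{\mathbf k}$. Its symbol is at most $\Lambda^{-2}$, and it equals $(2|p|^2+|\mathbf k|^2/2)^{-1}$ for $|p|>\Lambda$. Integrating the difference of the symbols yields
\begin{equation}\label{eq:Gk}
\norm{G_{\mathbf k}-G_0}_{L^\infty}\le C\log N,\qquad \norm{\nabla(G_{\mathbf k}-G_0)}_{L^\infty}\le C\Lambda .
\end{equation}
For $|p|\le\Lambda$, let $e_p(x)=\ee^{\ii p\cdot x}$ and $r_p=(1-f)e_p-\nu^{-1}G_{\mathbf k}*(We_p)$. Then $\sS e_p=Wr_p$, and applying $\sg+Y^*Y$ to both sides verifies that
\begin{equation}\label{eq:Jid}
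J\omega e_p=\sg\omega fe_p+J\omega r_p .
\end{equation}
Using this identity twice, we get
\[
\ip{e_{p'},\omega J\omega e_p}=\ip{e_{p'},(W+\sS)e_p}+\ip{\omega r_{p'},J\omega r_p}.
\]
We claim that
\begin{equation}\label{eq:rp}
\norm{Wr_p}_{L^1}+\norm{\omega J\omega r_p}_{L^1}\le C\delta,\qquad |\ip{\omega r_{p'},J\omega r_p}|\le C\delta^2 .
\end{equation}
To see this, write
\[
r_p(x)=e_p(x)(1-f-\nu^{-1}G_0*W)(x)+\frac1\nu\int\bigl(e_p(x)G_0(x-y)-G_{\mathbf k}(x-y)e_p(y)\bigr)W(y)\dd y .
\]
The bracket in the integral is $O(\log N)$, by \eqref{eq:Gk} and $G_0(x)\min(2,\Lambda|x|)\le C\log N$. In case (a), \eqref{eq:defect} now gives $\norm{\omega r_p}\le C\delta$. Since $\norm\omega\le C$, this proves \eqref{eq:rp}.

In case (b) the first term of $r_p$ vanishes, and the support of $\omega$ has diameter $O(\ee^{-N})$. On this support, \eqref{eq:Gk} gives $e_p=1+O(\ee^{-N/2})$ and $r_p=r_*+O(\ee^{-N/2})$, where the constant $r_*=\nu^{-1}(G_0-G_{\mathbf k})(0)\int W$ is $O(\delta)$. As $\norm\omega^2\le CN$, equation \eqref{eq:Jid} yields
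\[
J\omega r_p=\frac{r_*}{1-r_*}\,\omega f+O(\ee^{-N/3})\quad\text{in }L^2 .
\]
Since $\omega^2f=W$, \eqref{eq:rp} follows in this case too.

By \eqref{eq:rp}, the momentum kernels of $\sT$, $\sS$ and $\sT-W-\sS$ on the range of $P_2$ are bounded by $C$, $C\delta$ and $C\delta^2$, respectively. This gives \eqref{eq:T}. By \eqref{eq:Jid} and \eqref{eq:rp} we also have $\norm{\omega J\omega e_p}_{L^1}\le C$. Hence the kernel of $\eta$, with outgoing momenta $p_1,p_2$, is bounded by $CN^{-1}\max(\Lambda,|p_1|,|p_2|)^{-2}$. Integration over the outgoing relative momentum gives, for $F=P_2F$,
\[
\norm{\eta F}\le\frac C{N\Lambda}\norm F_\sharp,\qquad \norm{\ip{\nabla_j}^{-1}\eta F}\le\frac{C\sqrt{\log N}}{N\Lambda^2}\norm F_\sharp .
\]
Now \eqref{eq:eta} follows from \eqref{eq:sharp}.
\end{proof}

On the $N$-fold symmetric power of $P\fH$ we consider the bounded Hamiltonian
\[
H^\flat=\dG\bigl(P(-\Delta+V_L)P\bigr)+\nu^{-1}\dG_2(\sT).
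\]
Let $\tilde U(t)$ be the excitation map associated with $\tu(t)$. Then $\cS=\tilde U^*\Gamma(\iota)$ is unitary from $\cF_0$ onto this space, and $\ii\partial_t\cS=\dG(g)\cS$.

\begin{lem}[Generator]\label{lem:gen}
We have $\cS^*(H^\flat-\dG(g))\cS=\cHar+\bH^\flat+\cE+\mathcal R$, where $\cHar(t)$ is a real number with
\begin{equation}\label{eq:phase}
|\cHar-\cBog-\partial_t\sigma_N|\le C\sqrt N\delta .
\end{equation}
The self-adjoint operator $\cE_M=\ind^{\le M}\cE\ind^{\le M}$ and the remainder $\mathcal R$ satisfy
\begin{gather}
\norm{\cK^{-1/2}\cE_M\cK^{-1/2}}+\norm{\cK^{-1/2}(\partial_t\cE_M)\cK^{-1/2}}\lesssim N^{-1/3},\label{eq:Eb}\\
\norm{\mathcal R\ind^{\le M}\cK^{-1/2}}\lesssim N^{-1/6}+\sqrt N\delta .\label{eq:Rb}
\end{gather}
\end{lem}

\begin{proof}
Put $\cN_0=N-\cN$. Define a number $\sT_0$, a vector $\sT_1$ and operators $\sT_2,\sT_3$ by
\begin{align*}
\sT_0&=\ip{\tu^{\otimes2},\sT\tu^{\otimes2}},&\ip{y,\sT_1}&=\ip{y\otimes\tu,\sT\tu^{\otimes2}},\\
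\ip{y,\sT_2y'}&=\ip{y\otimes\tu,\sT(y'\otimes\tu+\tu\otimes y')},&\sT_3y&=\sT(\tu\otimes y).
\end{align*}
By \eqref{eq:tu}, the vector $(P(-\Delta+V_L)-g)\tu$ equals $-P(W*|u|^2-\mu)\tu$ up to a negligible error. The substitution rules for $\tilde U$ therefore give the decomposition with $\cHar=N(\sT_0/2-\mu)$,
\begin{align*}
\cE={}&\Bigl(\bP(\sT\tu^{\otimes2})\frac{\sqrt{\cN_0(\cN_0-1)}}\nu-\bP(\tilde K_2)+\hc\Bigr)\\
&+\Bigl(\iiint\sT_3(x,y;z)a_x^*a_y^*a_z\dd x\dd y\dd z\,\frac{\sqrt{\cN_0}}\nu+\hc\Bigr)+\frac{\dG_2(\sT)}\nu,
\end{align*}
and, up to an operator of negligible norm,
\begin{align*}
\mathcal R={}&\frac{\cN(\cN-1)}{2\nu}\sT_0-(\sT_0-2\mu)\cN+\frac{\cN_0}\nu\dG(\sT_2)-\dG(W*|u|^2+\tilde K_1)\\
&+\Bigl(\Bigl(a^*(\sT_1)\frac{\cN_0-1}\nu-a^*\bigl((W*|u|^2)\tu\bigr)\Bigr)\sqrt{\cN_0}+\hc\Bigr).
\end{align*}
By \eqref{eq:T} and \eqref{eq:sharp}, the three differences
\[
\sT_0-2\mu,\qquad \sT_1-P(W*|u|^2)\tu,\qquad \sT_2-P(W*|u|^2+\tilde K_1)P
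\]
have norm $O(\delta)$. Hence $\norm{\mathcal R\Xi}\le C(\sqrt N\delta+MN^{-1/2})\norm{(\cN+1)^{1/2}\Xi}$ for $\Xi=\ind^{\le M}\Xi$, which is \eqref{eq:Rb}.

The same estimates give
\begin{gather*}
\norm{\ip{\nabla_1}^{-1}(\sT\tu^{\otimes2}-P_2\tilde K_2)}\lesssim\delta,\\
\norm{\ip{\nabla_1}^{-1}\sT\tu^{\otimes2}}+\norm{\ip{\nabla_1}^{-1}\sT_3}+\norm{\ip{\nabla_1}^{-1}\sT\ip{\nabla_1}^{-1}}\lesssim1 .
\end{gather*}
We combine these with \eqref{eq:pair} and with
\[
\iint\norm{\ip{\nabla_x}a_xa_y\Xi}^2\dd x\dd y\le M\ip{\Xi,\dG(1-\Delta)\Xi},\qquad \Xi=\ind^{\le M}\Xi .
\]
Relative to $\cK$ and up to logarithms, the quadratic, cubic and quartic parts of $\cE_M$ are then bounded by $\delta+M/N$, $\sqrt{M/N}$ and $M/N$, respectively. A time derivative acts on one factor $\tu$, $u$ or $\iota$. By \eqref{eq:tu} and \eqref{eq:iota}, this does not change the bounds. Thus \eqref{eq:Eb} holds.

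Finally, \eqref{eq:T} gives $\cHar=\frac\nu2\ip{\tu^{\otimes2},\sS\tu^{\otimes2}}+O(\delta+N\delta^2)$. By \eqref{eq:tu} and \eqref{eq:Kb}, the vector $G^{1/2}(W\tu^{\otimes2}-K_2)$ is negligible. So the first term equals $\partial_t\sigma_N+\cBog$ up to a negligible error, and \eqref{eq:phase} follows.
\end{proof}

\begin{lem}[Approximate solution]\label{lem:psi}
There is a $C^1$ family of symmetric functions $\psi(t)=P^{\otimes N}\psi(t)$, having at most $M$ particles outside $\tu(t)$, with the following properties.
\begin{enumerate}[(i)]
\item $\norm{\psi-\ee^{-\ii\int_0^t\cHar}\cS\Phi^\flat}\lesssim N^{-1/6}$ and $\norm{(\ii\partial_t-H^\flat)\psi}\lesssim N^{-1/6}+\sqrt N\delta$.
\item $\ip{\psi,\dG(1-\Delta+v_L)\psi}+\norm{\partial_t\psi}\le CN$ and $\norm{\partial_t\psi}_{H^1}\le N^{O(1)}$.
\item There is a projection $\Pi(t)\ge1-P$ on $\fH$ such that
\[
\norm{\ip\nabla(1-\Pi)}\le C\sqrt E,\qquad \sum_j\norm{\ip{\nabla_j}\Pi_j\psi}^2\lesssim1,\qquad \norm{\ind(\dG(\Pi)>\log^2N)\psi}=O(N^{-\infty}).
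\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=A_0+\cE_M$. By Lemma~\ref{lem:bog}(ii) and \eqref{eq:Eb}, we have $C^{-1}\cK\le A\le C\cK$ and $\pm\partial_tA\le CA$. Define
\[
\phi=\ee^{-A/E}\Phi^\flat .
\]
Since $\norm{A^{1/2}\Phi^\flat}\lesssim1$, we have $\norm{\cK^{1/2}\phi}\lesssim1$ and $\norm{\phi-\Phi^\flat}\lesssim E^{-1/2}$.

\paragraph{Step 1: Exponential bounds.}
Let $(\mathcal Y,y)$ be either $(\cN,1)$ or $(\dG(\ind(h_0>E)),E)$. Then $\mathcal Y$ commutes with $\cK$, and $y\mathcal Y\le\cK$. Every term of $A$ contains at most two creation and at most two annihilation operators. Hence $A=\sum_{|j|\le2}A^{(j)}$, where $A^{(j)}$ changes $\mathcal Y$ by $j$. The operators $A^{(j)}$ are Fourier coefficients of $s\mapsto\ee^{\ii s\mathcal Y}A\ee^{-\ii s\mathcal Y}$, so $\norm{\cK^{-1/2}A^{(j)}\cK^{-1/2}}\le C$. It follows that $\pm\ii[A,\cN]\le CA$, and that
\[
\operatorname{Re}\,\ee^{\vartheta\mathcal Y}A\ee^{-\vartheta\mathcal Y}\ge c\cK\ge cy\mathcal Y\qquad\text{for }0\le\vartheta\le c,
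\]
if $c$ is small enough. Therefore $s\mapsto\norm{\ee^{cys\mathcal Y}\ee^{-sA}\Phi^\flat}$ is nonincreasing on $[0,1/E]$, and
\begin{equation}\label{eq:exp}
\norm{\ee^{c\cN/E}\phi}+\norm{\ee^{c\,\dG(\ind(h_0>E))}\phi}\le2 .
\end{equation}

\paragraph{Step 2: The equation for $\phi$.}
As $\bH^\flat+\cE_M=A-C_1(\cN+\log N)$, we have
\[
(\ii\partial_t-\bH^\flat-\cE_M)\phi=\bigl(\ii(\partial_t\ee^{-A/E})+C_1[\cN,\ee^{-A/E}]\bigr)\Phi^\flat-\ee^{-A/E}\cE_M\Phi^\flat .
\]
By Duhamel's formula, the first term is a sum of expressions
\begin{equation}\label{eq:duh}
E^{-1}\int_0^1\ee^{-sA/E}B\,\ee^{-(1-s)A/E}\Phi^\flat\dd s,\qquad \norm{A^{-1/2}BA^{-1/2}}\le C .
\end{equation}
Since $\norm{A^{1/2}\ee^{-sA/E}}\le(E/s)^{1/2}$, their norm is $\lesssim E^{-1/2}$. By \eqref{eq:Eb}, the second term has norm $\lesssim E^{1/2}N^{-1/3}$. Thus
\begin{equation}\label{eq:phieq}
\norm{(\ii\partial_t-\bH^\flat-\cE_M)\phi}\lesssim N^{-1/6}.
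\end{equation}
Next, we apply $A^{1/2}$ to \eqref{eq:duh} and use $\norm{A\ee^{-sA/E}}\le\min(\norm A,E/s)$ and $\log\norm A\lesssim1$. This gives $\norm{A^{1/2}(\partial_t\ee^{-A/E})\Phi^\flat}\lesssim1$. Also $\norm{A^{1/2}\ee^{-A/E}\bH^\flat\Phi^\flat}\lesssim E$. Hence $\norm{\cK^{1/2}\partial_t\phi}\lesssim E$.

\paragraph{Step 3: Definition of $\psi$.}
Put
\[
\psi=\ee^{-\ii\int_0^t\cHar}\,\cS\,\ind^{\le M-2}\phi .
\]
By \eqref{eq:exp}, the part of $\phi$ with $\cN\ge M-3$ is $O(N^{-\infty})$. The operator $\bH^\flat+\cE_M$ is bounded by a power of $N$, so \eqref{eq:phieq} also holds for $\ind^{\le M-2}\phi$. On this vector, $\cE$ and $\cE_M$ agree. Now (i) follows from Lemma~\ref{lem:gen}.

By \eqref{eq:iota}, we have $\cS^*\dG(P(1-\Delta+v_L)P)\cS\le C(N+\cK)$. Together with Step~2, $|\cHar|\le CN$ and $\norm{gy}_L\le C\norm y$, this gives (ii). For (iii), take
\[
1-\Pi=\kb\tu\tu+\iota\,\ind(h_0\le E)\,\iota^*
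\]
and use \eqref{eq:iota}, \eqref{eq:exp} and $\norm{\cK^{1/2}\phi}\lesssim1$.
\end{proof}

\section{From the full to the Bogoliubov dynamics}\label{sec:full}

Let $\varepsilon$ be as in Lemma~\ref{lem:local}, and put $\tau=N^{-3/2}$. On $\R^{2N}$ we define
\[
Z_1=\frac1{(\varepsilon N)^2}\sum_{i,j=1}^N\chi\Bigl(\frac{|x_i-x_j|^2}{128r_0^2}\Bigr),\qquad Z_2=N^{-3/2}\sum_{j=1}^Nv(x_j).
\]
Since $\norm\tu_{L^\infty}\le C$, we can fix $r_0\in(0,1]$, independently of $N$, such that
\begin{equation}\label{eq:r0}
\varepsilon^{-2}\sup_x\int\chi\Bigl(\frac{|x-y|^2}{128r_0^2}\Bigr)|\tu(y)|^2\dd y\le\frac1{32}.
\end{equation}
If $Z_1\le1$, every disc of radius $4r_0$ contains at most $\varepsilon N$ points. On $\{Z_2\le1\}$ we have
\begin{equation}\label{eq:Z}
|\nabla Z_1|+|\Delta Z_1|\le C,\qquad |\nabla Z_2|\le CN^{-3/4},\qquad |\Delta Z_2|\le CN^{-1/2}.
\end{equation}

\begin{lem}[Comparison]\label{lem:comp}
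Let $\xi\in C^1([0,T'];\cQ)$ be supported in $\{Z_1,Z_2\le1/4\}$. Suppose that the residual $\rho=(\ii\partial_t-H_{N,t})\xi$ satisfies
\[
|\ip{\Xi,\rho(t)}|\le\rho_0\norm\Xi+\rho_1\norm\Xi_*\qquad\text{for all }\Xi\in\cQ,\ t\in[0,T'].
\]
Then, for $t\le T$,
\[
\norm{\xi(t)-\cU(t)\xi(0)}\le C\Bigl(\rho_0+N^{3/4}\rho_1+\tau\sup_{[0,T']}\bigl(\norm{\partial_t\xi}+\norm{\dG(v)\xi}\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Let $\Psi$ be an arbitrary normalized solution of \eqref{eq:schr} with $\Psi(0)\in\cQ$. For $0\le s\le\tau$,
\[
\ii\partial_{t'}\ip{\Psi(t'),\xi(t'+s)}=\ip{\Psi(t'),\rho(t'+s)}+\ip{\Psi(t'),(H_{N,t'+s}-H_{N,t'})\xi(t'+s)} .
\]
The last term is at most $C\tau\norm{\dG(v)\xi}$. We integrate over $t'\in[0,t]$ and average over $s$. In the boundary terms we replace $\xi(\cdot+s)$ by $\xi$, at the cost $\tau\sup\norm{\partial_t\xi}$. The term containing $\rho$ becomes
\[
\int_0^{t+\tau}\ip{\Psi_\tau(r),\rho(r)}\dd r,\qquad \Psi_\tau(r)=\frac1\tau\int_{I_r}\Psi(t')\dd t',\qquad I_r=[r-\tau,r]\cap[0,t].
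\]
Clearly $\norm{\Psi_\tau}\le1$. The Schr\"odinger equation gives
\[
H_{N,r}\Psi_\tau(r)=\frac\ii\tau\bigl(\Psi(\max I_r)-\Psi(\min I_r)\bigr)+\frac1\tau\int_{I_r}\dG\bigl(V(r)-V(t')\bigr)\Psi(t')\dd t' .
\]
Let $\chi_0=\chi(Z_1)\chi(Z_2)$. On its support we have $\dG(v)\le N^{3/2}$, so $|\ip{\chi_0^2\Psi_\tau,H_{N,r}\Psi_\tau}|\le C/\tau$. The IMS formula and \eqref{eq:Z} yield
\[
\ip{\chi_0\Psi_\tau,H_{N,r}\chi_0\Psi_\tau}=\operatorname{Re}\ip{\chi_0^2\Psi_\tau,H_{N,r}\Psi_\tau}+\norm{(\nabla\chi_0)\Psi_\tau}^2\le C/\tau .
\]
Since $V$ is bounded below, Lemma~\ref{lem:local} implies $\norm{\chi_0\Psi_\tau}_*\le CN^{3/4}$. As $\chi_0=1$ near the support of $\rho$, we obtain
\[
|\ip{\Psi_\tau,\rho}|=|\ip{\chi_0\Psi_\tau,\rho}|\le\rho_0+CN^{3/4}\rho_1 .
\]
We have thus bounded $|\ip{\Psi(t),\xi(t)-\cU(t)\xi(0)}|$ by the claimed quantity. The possible vectors $\Psi(t)$ are dense in the unit sphere, so the lemma follows.
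\end{proof}

We now add the short-range correlations to $\psi$ and remove the clusters. Define
\[
\xi=\chi_1(\psi+\cB\psi),\qquad \cB=\sum_{i<j}\eta_{ij},\qquad \chi_1=\chi(4Z_1)\chi(4Z_2).
\]

\begin{lem}\label{lem:trial}
The function $\xi$ satisfies the hypotheses of Lemma~\ref{lem:comp} with
\[
\rho_0\lesssim N^{-1/6}+\sqrt N\delta,\qquad \rho_1\lesssim N^{-1}.
\]
Moreover, $\norm{\xi-\psi}\le CN^{-1/4}$ and $\norm{\partial_t\xi}+\norm{\dG(v)\xi}\le CN^{5/4}$.
\end{lem}

\begin{proof}
For a set $\mathcal I$ of pairs, put $\cB_{\mathcal I}=\sum_{\{i,j\}\in\mathcal I}\eta_{ij}$. By \eqref{eq:eta} and Lemma~\ref{lem:psi}(ii),
\begin{equation}\label{eq:Bsmall}
\norm{\cB_{\mathcal I}\psi}+\norm{\cB\partial_t\psi}\le N^{O(1)}\Lambda^{-1}.
\end{equation}
Let $H_L$ be $H_{N,t}$ with $V_L$ in place of $V$. The two Hamiltonians agree on the support of $\chi_1$, so
\[
\rho=\chi_1(\ii\partial_t-H_L)(\psi+\cB\psi)+[\Delta,\chi_1](\psi+\cB\psi),
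\]
where $\Delta$ is the Laplacian on $\R^{2N}$. By \eqref{eq:Z}, multiplication by $\chi_1$ is bounded with respect to $\norm\cdot_*$.

\paragraph{Step 1: The cutoff.}
Suppose that $\Xi\in L^2(\R^{2N})$ has at most $M+1$ particles outside $\tu$. Then it is a sum of at most $(N+1)^{M+1}$ orthogonal terms $\tu^{\otimes S^c}\otimes\Xi_S$ with $|S|\le M+1$. In such a term, fix the variables in $S$. The others are independent with density $|\tu|^2$, and by \eqref{eq:r0} the mean of $Z_1$ is at most $1/16$. Moving one point changes $Z_1$ by at most $C/N$. McDiarmid's bounded differences inequality therefore gives
\[
\norm{\ind(Z_1\ge1/8)\Xi}\le(N+1)^{M+1}\ee^{-cN}\norm\Xi=O(N^{-\infty})\norm\Xi .
\]
This applies to $\psi$ and to each $\nabla_j\psi$. Hence the terms of $[\Delta,\chi_1]\psi$ in which $\chi(4Z_1)$ is differentiated are $O(N^{-\infty})$. The other terms have norm $O(N^{-1/4})$, by \eqref{eq:Z} and $\norm{\nabla\psi}\le C\sqrt N$. The term $[\Delta,\chi_1]\cB\psi$ contributes negligibly to $\rho_1$, by \eqref{eq:Bsmall} and an integration by parts.

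Markov's inequality and Lemma~\ref{lem:psi}(ii) give $\norm{\ind(Z_2\ge1/8)\psi}^2\le CN^{-1/2}$. This proves the bound on $\xi-\psi$. The bounds on $\partial_t\xi$ and $\dG(v)\xi$ follow from Lemma~\ref{lem:psi}(ii), \eqref{eq:Bsmall} and $\dG(v)\chi_1\le N^{3/4}\dG(v_L)^{1/2}$.

\paragraph{Step 2: Derivatives in a spectator variable.}
Let $k\ne l$, and suppose that no pair in $\mathcal I$ contains $k$. We claim that
\begin{equation}\label{eq:spec}
\norm{\ip{\nabla_k}\cB_{\mathcal I}\psi}\lesssim N^{-3/2},\qquad \norm{|w_N(x_k-x_l)|^{1/2}\cB_{\mathcal I}\psi}\lesssim N^{-3/2}.
\end{equation}
By Lemma~\ref{lem:psi}(iii), we may assume that $\dG(\Pi)\le\log^2N$ on $\psi$, at the cost of an error $O(N^{-\infty})$. Put $\psi_k=\ip{\nabla_k}\Pi_k\psi$. By symmetry,
\[
\norm{\psi_k}\lesssim N^{-1/2},\qquad \norm{\Pi_l\psi_k}^2\le\nu^{-1}(\log N)^2\norm{\psi_k}^2\lesssim N^{-2}.
\]
Let $\eta'=(\Pi\otimes\Pi)\eta(\Pi\otimes\Pi)$. By \eqref{eq:eta} and Lemma~\ref{lem:psi}(iii), we have $\norm{\eta-\eta'}\le C\sqrt E/\Lambda$. The vector $\ip{\nabla_k}(1-\Pi_k)\cB_{\mathcal I}\psi$ is negligible by \eqref{eq:Bsmall}. Up to a negligible error, therefore,
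\[
\ip{\nabla_k}\cB_{\mathcal I}\psi=\sum_{\{i,j\}\in\mathcal I}\eta'_{ij}\psi_k .
\]
The operator on the right commutes with every $\Pi_j$. On a joint eigenspace of the $\Pi_j$, $j\ne k$, in which at most $\log^2N$ of them equal one, at most $\log^4N$ of its terms are nonzero. Each term has norm at most $C/N$ by \eqref{eq:eta}. This proves the first bound in \eqref{eq:spec}, and also
\[
\norm{\ip{\nabla_k}\Pi_l\cB_{\mathcal I}\psi}\lesssim N^{-2}.
\]
For the second bound, note that $\norm{w_N}_{L^1}\le CN$ in both cases of Assumption~\ref{as:w}. We apply \eqref{eq:trace} to $\Pi_l\cB_{\mathcal I}\psi$ in the variable $x_k$, and to $(1-\Pi_l)\cB_{\mathcal I}\psi$ in the variable $x_l$. The first contribution is $\lesssim N^{1/2}N^{-2}$. The second is negligible by \eqref{eq:Bsmall}.

\paragraph{Step 3: The residual.}
Let $\cB_k$ be the sum of the $\eta_{ij}$ with $k\notin\{i,j\}$, and let $\cB_{kl}=\cB-\eta_{kl}$. By \eqref{eq:schur},
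\begin{align*}
(\ii\partial_t-H_L)(\psi+\cB\psi)={}&(\ii\partial_t-H^\flat)\psi+\ii\cB\partial_t\psi-\dG(V_L)\cB\psi-(1-P^{\otimes N})\dG(V_L)\psi\\
&+\sum_k\Delta_k\cB_k\psi-\frac1\nu\sum_{k<l}w_N(x_k-x_l)\cB_{kl}\psi .
\end{align*}
The first term contributes $\lesssim N^{-1/6}+\sqrt N\delta$ to $\rho_0$, by Lemma~\ref{lem:psi}(i). The next two are negligible by \eqref{eq:Bsmall}. The fourth, tested against $\Xi$, is at most $CNL\Lambda^{-1}\norm{\nabla\Xi}$, and so contributes negligibly to $\rho_1$. By the Cauchy--Schwarz inequality, the last two terms tested against $\Xi$ are bounded by $\norm\Xi_*$ times
\[
\Bigl(\sum_k\norm{\nabla_k\cB_k\psi}^2\Bigr)^{1/2}+\Bigl(\frac1\nu\sum_{k<l}\norm{|w_N(x_k-x_l)|^{1/2}\cB_{kl}\psi}^2\Bigr)^{1/2}.
\]
The pairs in $\cB_{kl}$ split into those not containing $k$ and a remaining set, none of which contains $l$. Thus \eqref{eq:spec} applies to both parts, and the last display is $\lesssim N^{-1}$.
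\end{proof}

\section{Conclusion of the proof of the main results}\label{sec:con}

We will use that for unit vectors $y,y'$ there is a unitary $O$ with $Oy=y'$ and $\norm{O-1}=\norm{y-y'}$, given by a rotation in their span.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:comp} and \ref{lem:trial} give
\[
\norm{\xi(t)-\cU(t)\xi(0)}\lesssim N^{-1/6}+\sqrt N\delta .
\]
By Lemmas~\ref{lem:psi}(i) and \ref{lem:trial}, we also have $\norm{\xi-\ee^{-\ii\int_0^t\cHar}\tilde U^*\Gamma(\iota)\Phi^\flat}\lesssim N^{-1/6}$. Choose $O$ as above with $O\tu=u$. Then $O^{\otimes N}\tilde U^*=U_N^*\Gamma(O)$, and $N\norm{O-1}$ is negligible. Hence Lemma~\ref{lem:bog}(iii) and \eqref{eq:phase} imply
\[
\norm{\xi(t)-\Psi_N^f(t)}\lesssim N^{-1/6}+\sqrt N\delta .
\]
Since $\Psi_N(t)=\cU(t)\Psi_N^f(0)$ and $\cU(t)$ is unitary, we conclude that
\[
\norm{\Psi_N(t)-\Psi_N^f(t)}^2\lesssim N^{-1/3}+N\delta^2 .
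\]
Inserting the value of $\delta$ proves all three parts.
\end{proof}

For the remaining proofs, put $\Phi'=\ee^{-\ii\int_0^t\cBog}\Gamma(q\iota)\Phi^\flat\in\ind^{\le N}\cF_\perp(t)$. By Lemma~\ref{lem:bog},
\begin{equation}\label{eq:Phiprime}
\norm{\Phi-\Phi'}\lesssim N^{-1/4},\qquad \ip{\Phi',\dG(1-\Delta)\Phi'}\le C\log N .
\end{equation}
If $\Phi_0$ is the vacuum, then $\Phi'$ has only even components. For a bounded self-adjoint $z$, the substitution rules give
\begin{equation}\label{eq:var}
\norm{(\dG(z)-N\ip{u,zu})U_N^*\Phi'}\le C\norm z\sqrt{N\log N}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bec}]
By \eqref{eq:Phiprime}, the expected fraction of particles outside $u(t)$ in $U_N^*\Phi'$ is $O(N^{-1}\log N)$, and $\norm{\Phi'}\to1$. Hence the density matrix of this state differs from $\kb uu$ by $o(1)$ in trace norm. The claim follows from Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:hartree}.
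\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\emph{Part (i).} We use that the true dynamics commutes with translations, while the Bogoliubov dynamics conserves the parity of $\cN$. Let $\mathsf p=-\ii\partial_1$ and $m_3(t)=\ip{u,\mathsf p^3u}$. Since $W$ is even and $\varphi_0$ is real, we have $\ip{u,\mathsf pu}=0$, $m_3(0)=0$ and
\[
\partial_tm_3=-3\int(W*\partial_1|u|^2)\,|\partial_1u|^2 .
\]
The right side is Lipschitz in $t$, uniformly in $N$. At $t=0$ it converges to $-6a_\infty\int\varphi_0(\partial_1\varphi_0)^3\ne0$. Thus $c\le|m_3(t)|\le1$ for fixed small $t>0$ and large $N$.

Let $s=N^{-1/3}$, $S=\ee^{-\ii s\mathsf p}$ and $O(t)=1-2q(t)$, and put $X(t)=SO(t)SO(t)$. A Taylor expansion gives
\begin{equation}\label{eq:X}
\ip{u,Xu}=2\ip{u,Su}^2-\ip{u,S^2u}=1-\tfrac23\ii s^3m_3+O(s^4).
\end{equation}
Let $d^2$ be the supremum in the statement. Under $U_N$, the operator $O^{\otimes N}$ becomes $(-1)^{\cN}$, which commutes with $\bH$. Hence, for every $\Xi$,
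\[
\norm{\cU(t)O(0)^{\otimes N}\Xi-O(t)^{\otimes N}\cU(t)\Xi}\le2d\,\norm{U_N(0)\Xi}_+ .
\]
We apply this to $\Psi_0=\varphi_0^{\otimes N}$ and to $S^{\otimes N}\Psi_0$. The latter satisfies $\norm{U_N(0)S^{\otimes N}\Psi_0}_+^2\le1+CNs^2$. Since $S^{\otimes N}$ commutes with $\cU(t)$, we obtain
\begin{equation}\label{eq:inter}
\norm{\cU(t)X(0)^{\otimes N}\Psi_0-X(t)^{\otimes N}\cU(t)\Psi_0}\le CdN^{1/6}.
\end{equation}
By \eqref{eq:X}, $X(0)^{\otimes N}\Psi_0=\Psi_0+o(1)$.

At time $t$, \eqref{eq:X} gives $\norm{Xu-u}\le Cs^2$. So we can write $X=\ee^{\ii z}X'$, where $z=z^*$, $\norm z\le Cs^2$ and $X'u=u$. Then
\[
\ip{u,zu}=-\tfrac23s^3m_3(t)+O(s^4),\qquad \norm{(X'-1)y}\le Cs\norm y_{H^1}.
\]
By Theorem~\ref{thm:main}, $\cU(t)\Psi_0$ equals $U_N^*\Phi'$ up to a phase and an error $o(1)$. The operator $X'^{\otimes N}$ acts on the excitations as $\Gamma(X')$. By \eqref{eq:Phiprime}, the part of $\Phi'$ with $\cN>\log^2N$ is $o(1)$, and $\Gamma(X')$ changes the rest by $\lesssim s$. By \eqref{eq:var} and $s^2\sqrt{N\log N}\to0$, the operator $\ee^{\ii\,\dG(z)}$ acts on $U_N^*\Phi'$ as the phase $\ee^{\ii N\ip{u,zu}}$, up to $o(1)$. Therefore
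\[
X(t)^{\otimes N}\cU(t)\Psi_0=\ee^{-2\ii m_3(t)/3}\,\cU(t)\Psi_0+o(1).
\]
Inserting this in \eqref{eq:inter} gives $d\ge cN^{-1/6}$.

\medskip
\emph{Part (ii).} Since $\lambda=0$, both $w_N$ and $\theta_Nw_N$ satisfy \eqref{eq:W}. So Sections~\ref{sec:hartree} and \ref{sec:bog} apply to both. Let $u^1,u^\theta$ be the two Hartree solutions, with the phases due to $\mu$ removed, and let $y=u^1-u^\theta$. Gr\"onwall's lemma gives $\norm{y(t)}\le Ct|1-\theta_N|$.

The function $\beta=q(0)(|\varphi_0|^2\varphi_0)\in\Sigma^2$ is nonzero, because the continuous $L^2$ function $|\varphi_0|$ cannot take only the value zero and one positive value. The equations give
\[
\ii\partial_t\ip{\beta,y}=(1-\theta_N)\bigl(a\norm\beta^2+O(t)+o(1)\bigr).
\]
As $\ip{\beta,u^1}=O(t)$, the component of $y$ orthogonal to $u^1$ has norm at least $ct|1-\theta_N|$ for small $t$. Fix such a $t$. Since $N|1-\theta_N|\ge c\ell$, there is a self-adjoint $z$ with $\norm z\le1$ and
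\[
N\bigl|\ip{u^1,zu^1}-\ip{u^\theta,zu^\theta}\bigr|\ge c\ell .
\]
Let $\Xi^1,\Xi^\theta$ be the normalized states $U_N^*\Phi'$ for the two interactions. Since the vectors $\Phi'$ are even, the means of $\dG(z)$ in these states are $N\ip{u^1,zu^1}$ and $N\ip{u^\theta,zu^\theta}$, up to $O(\log N)$. So they differ by some $D\ge c\ell$. By \eqref{eq:var}, both standard deviations are at most $C\sqrt{N\log N}$. We subtract the first mean from $\dG(z)$ and apply the Cauchy--Schwarz inequality. For every $\vartheta$, this yields
\[
D\le\norm{\Xi^\theta-\ee^{\ii\vartheta}\Xi^1}\bigl(D+C\sqrt{N\log N}\bigr).
\]
Hence $\norm{\Xi^\theta-\ee^{\ii\vartheta}\Xi^1}\ge c\min(1,\ell/\sqrt{N\log N})$. Up to phases, $\Xi^1$ differs from $\Psi_N^1(t)$ by $\lesssim N^{-1/4}$, and $\Xi^\theta$ differs from $\Psi_N(t)$ by $\lesssim N^{-1/6}$, by \eqref{eq:Phiprime} and Theorem~\ref{thm:main}(ii). For $\kappa>1/3$ both errors are of smaller order than the lower bound, which proves the claim.
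\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} N.~N. Bogoliubov, On the theory of superfluidity, \emph{J. Phys. (USSR)} 11 (1947).

\bibitem{BDN} L.~Bo{\ss}mann, C.~Dietze and P.~T. Nam, Focusing dynamics of 2D Bose gases in the instability regime, arXiv:2307.00956.

\bibitem{BBCO} C.~Brennecke, M.~Brooks, C.~Caraci and J.~Oldenburg, A short proof of Bose--Einstein condensation in the Gross--Pitaevskii regime and beyond, arXiv:2401.00784.

\bibitem{BNNS} C.~Brennecke, P.~T. Nam, M.~Napi\'orkowski and B.~Schlein, Fluctuations of $N$-particle quantum dynamics around the nonlinear Schr\"odinger equation, \emph{Ann. Inst. H. Poincar\'e C} 36 (2019).

\bibitem{Brooks} M.~Brooks, Diagonalizing Bose gases in the Gross--Pitaevskii regime and beyond, \emph{Comm. Math. Phys.} 406 (2025).

\bibitem{COS} C.~Caraci, J.~Oldenburg and B.~Schlein, Quantum fluctuations of many-body dynamics around the Gross--Pitaevskii equation, arXiv:2308.11687.

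\bibitem{Car} R.~Carles, Nonlinear Schr\"odinger equation with time dependent potential, \emph{Commun. Math. Sci.} 9 (2011).

\bibitem{CH} X.~Chen and J.~Holmer, The rigorous derivation of the 2D cubic focusing NLS from quantum many-body evolution, \emph{Int. Math. Res. Not.} (2017).

\bibitem{CT} J.-M. Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973).

\bibitem{Fuj} D.~Fujiwara, Remarks on convergence of the Feynman path integrals, \emph{Duke Math. J.} 47 (1980).

\bibitem{GV} J.~Ginibre and G.~Velo, The classical field limit of scattering theory for non-relativistic many-boson systems I, \emph{Comm. Math. Phys.} 66 (1979).

\bibitem{Hepp} K.~Hepp, The classical limit for quantum mechanical correlation functions, \emph{Comm. Math. Phys.} 35 (1974).

\bibitem{HHLT} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev and J.~Tidblom, Many-particle Hardy inequalities, arXiv:math/0608299.

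\bibitem{JLP} M.~Jeblick, N.~Leopold and P.~Pickl, Derivation of the time dependent Gross--Pitaevskii equation in two dimensions, arXiv:1608.05326.

\bibitem{JP} M.~Jeblick and P.~Pickl, Derivation of the time dependent two dimensional focusing NLS equation, \emph{J. Stat. Phys.} 172 (2018).

\bibitem{JV} L.~Junge and F.~L.~A. Visconti, Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime, arXiv:2410.23150.

\bibitem{KSS} K.~Kirkpatrick, B.~Schlein and G.~Staffilani, Derivation of the two-dimensional nonlinear Schr\"odinger equation from many body quantum dynamics, \emph{Amer. J. Math.} 133 (2011).

\bibitem{LT} J.~Lee and A.~Triay, Gross--Pitaevskii dynamics for almost-bosonic anyons, arXiv:2612.16663.

\bibitem{LNS} M.~Lewin, P.~T. Nam and B.~Schlein, Fluctuations around Hartree states in the mean-field regime, \emph{Amer. J. Math.} 137 (2015).

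\bibitem{LNSS} M.~Lewin, P.~T. Nam, S.~Serfaty and J.~P. Solovej, Bogoliubov spectrum of interacting Bose gases, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{LR} D.~Lundholm and N.~Rougerie, The average field approximation for almost bosonic extended anyons, arXiv:1505.05982.

\bibitem{MP} D.~Mitrouskas and P.~Pickl, Exponential decay of the number of excitations in the weakly interacting Bose gas, arXiv:2307.11062.

\bibitem{NN} P.~T. Nam and M.~Napi\'orkowski, Norm approximation for many-body quantum dynamics: focusing case in low dimensions, arXiv:1710.09684.

\bibitem{Rei} L.~Reichmann, Dynamics of two-dimensional Bose gases in the focusing case, arXiv:2610.33212.

\bibitem{Spohn} H.~Spohn, Kinetic equations from Hamiltonian dynamics: Markovian limits, \emph{Rev. Mod. Phys.} 52 (1980).

\end{thebibliography}

\end{document}
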